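\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\def\dbE{\mathbb{E}}\def\dbP{\mathbb{P}}\def\dbQ{\mathbb{Q}}\def\dbR{\mathbb{R}}
\def\dbS{\mathbb{S}}\def\dbU{\mathbb{U}}\def\dbV{\mathbb{V}}\def\dbH{\mathbb{H}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}\def\cS{\mathcal{S}}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\e{\varepsilon}\def\pa{\partial}
\def\tr{\operatorname{tr}}

\begin{document}

\title{\bf Semimartingale Estimates for Stochastic Differential Games with Separated Volatilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
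\maketitle

\begin{abstract}
Pham and Zhang conjectured that the value process of a zero-sum stochastic differential game with volatility control is a semimartingale under the laws of the controlled process. We prove this, in every dimension and for Lipschitz terminal functions, when the two players control independent sources of noise and use step controls. Under a balance condition on their volatilities, the semimartingale norm is bounded uniformly over all controls. For nondegenerate balanced games we obtain a wellposed second order BSDE with a non-convex generator, and a Markovian saddle point. The proofs rest on new regularity results for Isaacs equations. In particular, if $F$ is the sum of a convex and a concave uniformly elliptic operator, then every viscosity solution of $F(D^2u)=0$ belongs to $W^{2,2}_{loc}$.
\end{abstract}

\section{Introduction}

When a single agent controls the volatility of a diffusion, the value process plus the accumulated reward is a supermartingale under every control. Its decomposition is the basis of the wellposedness theory of Soner, Touzi and Zhang \cite{STZ} for the second order backward SDEs (2BSDEs) of Cheridito, Soner, Touzi and Victoir \cite{CSTV}. In a zero-sum game, the mistakes of one player push the value down and those of the other push it up, and dynamic programming bounds only the difference of the two effects. Pham and Zhang \cite{PZ1,PZ2} conjectured that, under suitable conditions, the value process is nevertheless a semimartingale. They designed a norm for this question in \cite{PZ1}, with the aim of constructing 2BSDEs with non-convex generators. Later Possama\"{\i}, Touzi and Zhang \cite{PTZ} represented the value through a family of convex 2BSDEs, indexed by the controls of one player.

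The obstacle is the regularity theory of Isaacs equations. In two space variables, solutions of uniformly parabolic equations $\pa_tu+F(D^2u)=0$ are classical \cite{Andrews}. In high dimension the Hessian can be unbounded \cite{NV} and the singular set can be large \cite{Chu}; see \cite{GH} for recent partial regularity results. The general estimates of Lin \cite{Lin} and Wang \cite{Wang} place the Hessian in $L^\e$ for a small $\e>0$, whereas It\^o's formula asks for $L^1$. Linearization does not close this gap, since linear equations with measurable coefficients have no $W^{1,1}$ estimate \cite{LST}. Better regularity is known for equations close to convex ones \cite{Pimentel}, and for the minimum of a convex and a concave operator \cite{CC}.

We study games in which the covariance of the state is a sum $a^\al+a^\be$ of nonnegative matrices, one chosen by each player. Separation of the controls is the classical way of ensuring the Isaacs condition. Our main result, Theorem \ref{thm-main}, states that the value process is then a square integrable semimartingale under all step controls, which are the controls admitted in \cite{PZ2}. It covers nondegenerate games with Lipschitz coefficients, with no separation of the drift or the reward. It also covers degenerate games with separated coefficients, when, as in \cite{PZ2}, the volatility does not depend on the state and the drift lies in its range. If the two sets of covariances are balanced, in the sense of Definition \ref{defn-bal}, the norm of \cite{PZ1} is bounded uniformly over all progressively measurable controls. This holds, for example, when both players choose from the same set, or when the game is nondegenerate and one player has a least volatile action.

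The analytic core is a pair of one-sided bounds: $a^\al:D^2u$ is bounded from above for every action of the maximizer, and $a^\be:D^2u$ from below for every action of the minimizer. They yield $W^{2,2}$ regularity, and $W^{2,p}$ regularity for all $p$ in the balanced case. The closest earlier results are a priori estimates for classical solutions. Kovats \cite{Kovats} proved $W^{2,p}$ bounds for $C^2$ solutions of elliptic equations with suitably separable control matrices. Streets and Warren \cite{SW} and Collins \cite{Collins} proved $C^{2,\al}$ bounds for twisted equations, given a bound on the Hessian. The observation that the convex part of the operator, evaluated along a smooth solution, is a subsolution of the linearized equation comes from this line of work; see \cite{Collins}, and \cite{CY,CC} for its precursors. Such estimates presuppose a classical solution, which is not known to exist. We reach viscosity solutions by replacing the second order operators with commuting jump operators, chosen so that Bernstein's method still applies.

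As an application, we solve the 2BSDE with the non-convex generator of a nondegenerate balanced game, and we obtain an exact saddle point. We do not treat non-separated covariances, and the only path dependence we allow is through finitely many observation dates. Without balance our bound grows with the number of steps of the controls, and we do not know whether this growth can be removed.

Section \ref{sect-one} contains the one-sided bounds, and Section \ref{sect-sob} the Sobolev estimates. The game and the 2BSDE are studied in Section \ref{sect-game}. The Appendix gives some examples and the proof of an approximation lemma.

\section{One-sided Estimates for Isaacs Equations}
\label{sect-one}

Let $\dbS^d$ be the space of symmetric matrices, with $a:b:=\tr(ab)$. The symbol $D$ denotes differentiation in $x\in\dbR^d$. For $z=(t,x)$ we put $Q_r(z):=(t-r^2,t+r^2)\times B_r(x)$. Viscosity solutions are continuous and are understood as in \cite{CIL}, with time reversed.

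Let $\dbU,\dbV$ be disjoint nonempty sets. Throughout, $\al\in\dbU$, $\be\in\dbV$ and $\ga\in\dbU\cup\dbV$. Given constant matrices $a^\ga\in\dbS^d$ and functions $\mu^\ga,f^\ga$ of $(t,x)\in\dbR^{1+d}$, consider
\begin{equation}\label{Isaacs}
\begin{gathered}
\pa_tu+\sup_{\al}\big(L^\al u+f^\al\big)+\inf_{\be}\big(L^\be u+f^\be\big)=0,\\
\text{where}\quad L^\ga u:=\tfrac12a^\ga:D^2u+\mu^\ga\cdot Du.
\end{gathered}
\end{equation}

\begin{assum}\label{assum-sep}
There is a constant $K$ such that:

(i) $0\le a^\ga\le KI$ and $|\mu^\ga|\le K$;

(ii) $\mu^\ga$ and $f^\ga$ are continuous, and their weak derivatives $\pa_t$, $D$, $D^2$ are bounded by $K$;

(iii) each $f^\ga$ is bounded, $f^\al\le K$ and $f^\be\ge-K$.
\end{assum}

The main estimate of this section requires no ellipticity.

\begin{thm}\label{thm-one}
Let Assumption \ref{assum-sep} hold and $0<r\le1$. Let $u$ be a viscosity solution of \eqref{Isaacs} in $Q_{2r}(z_0)$ with $|Du|\le K$. Then there is $C=C(d,K)$ such that, for all $\al,\be$, in the sense of distributions in $Q_{r/2}(z_0)$,
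\begin{equation}\label{one}
\begin{aligned}
L^\al u+f^\al&\le C/r,&\qquad \pa_tu+L^\al u+f^\al&\le C/r,\\
L^\be u+f^\be&\ge -C/r,&\qquad \pa_tu+L^\be u+f^\be&\ge -C/r.
\end{aligned}
\end{equation}
\end{thm}

\begin{rem}
The following formal computation motivates the proof. Suppose that $\mu^\ga=0$, $f^\ga=0$, and that $u$, $w:=\sup_\al L^\al u$ and $w':=\inf_\be L^\be u$ are smooth. At a point where $\al$ and $\be$ are optimal, $w-L^\al u$ has a minimum and $w'-L^\be u$ has a maximum. At that point, therefore,
\[
-\pa_tw-L^\al w=L^\al w'\le L^\al L^\be u=L^\be L^\al u\le L^\be w .
\]
Thus $w$ is a subsolution of the linearized equation. We have used only that the operators commute and obey the maximum principle. Our approximation preserves these two properties.
\end{rem}

\subsection{An approximating equation}

Let $R$ be uniform on $[0,1]$, let $e$ be independent of $R$ and uniform on $\{\pm e_1,\dots,\pm e_d\}$, and put $\zeta^\ga:=\sqrt{3d}\,R\,(a^\ga)^{1/2}e$. This vector is bounded and symmetric, with covariance $a^\ga$. For $0<h\le1$ define
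\[
J^\ga v(x):=h^{-2}\,\dbE\big[v(x+h\zeta^\ga)-v(x)\big],\qquad
\cL^\ga:=J^\ga+\mu^\ga\cdot D .
\]
The operators $J^\ga$ commute, and $J^\ga v\to\frac12a^\ga:D^2v$ as $h\to0$ for smooth $v$. The purpose of the variable $R$ is the inequality
\begin{equation}\label{Jq}
|J^\ga v|\le C\sqrt{q^\ga},\quad\text{where}\quad
q^\ga:=h^{-2}\,\dbE\big|Dv(x+h\zeta^\ga)-Dv(x)\big|^2 .
\end{equation}
It follows from $\dbE\zeta^\ga=0$ and the fact that, for fixed $y$,
\begin{align*}
\big|\dbE[v(x+Ry)-v(x)-R\,Dv(x)\cdot y]\big|
&=\Big|\int_0^1(1-s)\big(Dv(x+sy)-Dv(x)\big)\cdot y\,ds\Big|\\
&\le|y|\,\dbE|Dv(x+Ry)-Dv(x)|.
\end{align*}

For finite sets $\dbU'\subset\dbU$, $\dbV'\subset\dbV$ and $\e>0$, put
\[
\Phi(y):=\e\log\Big(\frac1{|\dbU'|}\sum_{\al\in\dbU'}e^{y^\al/\e}\Big),\qquad
\Psi(y):=-\e\log\Big(\frac1{|\dbV'|}\sum_{\be\in\dbV'}e^{-y^\be/\e}\Big).
\]
Then $\Phi$ is convex, $\Psi$ is concave, and their gradients are probability vectors. Moreover, since $\Phi(0)=0$,
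\begin{equation}\label{softmax}
\max_{\al\in\dbU'} y^\al-\e\log|\dbU'|\le\Phi(y)\le\nabla\Phi(y)\cdot y\le\max_{\al\in\dbU'} y^\al .
\end{equation}
The approximating equation is
\begin{equation}\label{approx}
\pa_tv+h\Delta v+\Phi\big((\cL^\al v+f^\al)_{\al\in\dbU'}\big)+\Psi\big((\cL^\be v+f^\be)_{\be\in\dbV'}\big)=0 .
\end{equation}
The next lemma is proved in the Appendix. We write $z_0=(t_0,x_0)$.

\begin{lem}\label{lem-approx}
In the setting of Theorem \ref{thm-one}, fix $\al_0\in\dbU$ and $\be_0\in\dbV$. There is a sequence of equations \eqref{approx}, with $h_n\to0$, $\al_0\in\dbU'_n$, $\be_0\in\dbV'_n$, $\e_n\log(|\dbU'_n||\dbV'_n|)\to0$, and with $\mu^\ga,f^\ga$ mollified at scale $h_n$, which has the following property. For large $n$ there is a smooth function $v_n$ on $[t_0-4r^2,t_0+4r^2]\times\dbR^d$ that solves the $n$-th equation in $Q_{5r/4}(z_0)$ and satisfies $|Dv_n|\le C(d,K)$. Moreover, $v_n\to u$ uniformly in $Q_{5r/4}(z_0)$.
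\end{lem}

\subsection{Proof of Theorem \ref{thm-one}}

Let $v=v_n$ with $n$ large, so that $h/r$ is small. We work in $Q_r(z_0)$, and $C$ depends only on $d$ and $K$. Put
\[
y^\ga:=\cL^\ga v+f^\ga,\qquad w:=\Phi\big((y^\al)\big),\qquad w':=\Psi\big((y^\be)\big).
\]
Let $(\pi_\al)$ and $(\pi_\be)$ be the gradients of $\Phi$ and $\Psi$ at these arguments, and define
\[
\cD:=\pa_t+h\Delta+\sum_\ga\pi_\ga\cL^\ga,\qquad
q:=2h|D^2v|^2+\sum_\ga\pi_\ga q^\ga .
\]

{\it Step 1.} We claim that
\begin{equation}\label{three}
w\le C(1+\sqrt q),\qquad \cD|Dv|^2\ge q-C,\qquad \cD w\ge-C(1+\sqrt q).
\end{equation}
The first inequality follows from \eqref{softmax}, \eqref{Jq}, $f^\al\le K$ and Jensen's inequality. Differentiating \eqref{approx} in $x$ gives $|\cD(Dv)|\le C$. The second inequality then follows from $\cD|Dv|^2=2Dv\cdot\cD(Dv)+q$.

For the third, the convexity of $\Phi$ and the concavity of $\Psi$ give
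\begin{gather*}
\cL^\be w\ge\sum_\al\pi_\al\cL^\be y^\al,\qquad
\cL^\al w'\le\sum_\be\pi_\be\cL^\al y^\be,\\
(\pa_t+h\Delta)w\ge\sum_\al\pi_\al(\pa_t+h\Delta)y^\al .
\end{gather*}
Applying $\cL^\al$ to \eqref{approx}, we obtain
\[
(\pa_t+h\Delta)y^\al\ge-\cL^\al w-\cL^\al w'-C(1+h|D^2v|).
\]
These four inequalities imply
\begin{equation}\label{comm}
\cD w\ge\sum_{\al,\be}\pi_\al\pi_\be\big(\cL^\be y^\al-\cL^\al y^\be\big)-C(1+\sqrt q).
\end{equation}
The expression in parentheses equals $[\cL^\be,\cL^\al]v+\cL^\be f^\al-\cL^\al f^\be$, and its last two terms are bounded. We have $[J^\be,J^\al]=0$, and $[\mu^\be\cdot D,\mu^\al\cdot D]v$ is bounded. Finally,
\begin{align*}
[J^\be,\mu^\al\cdot D]v={}&(J^\be\mu^\al)\cdot Dv\\
&+h^{-2}\,\dbE\Big[\big(\mu^\al(x+h\zeta^\be)-\mu^\al(x)\big)\cdot\big(Dv(x+h\zeta^\be)-Dv(x)\big)\Big]
\end{align*}
is at most $C(1+\sqrt{q^\be})$ in absolute value, and similarly with $\al,\be$ exchanged. So \eqref{comm} gives the third inequality in \eqref{three}.

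\medskip
{\it Step 2.} We now apply Bernstein's method. For a constant $\Lambda\ge1$ to be chosen, let
\[
\chi:=r^2-|x-x_0|^2-\frac{(t-t_0)^2}{r^2},\qquad
\psi:=\frac{\Lambda r^3}{\chi^2},\qquad
\Xi:=w+\frac{|Dv|^2}{r}-\psi .
\]
On $\{\chi>0\}\subset Q_r(z_0)$ we have
\begin{equation}\label{psi}
\psi\ge\frac\Lambda r,\qquad
|\pa_t\psi|+|D\psi|+|D^2\psi|\le\frac{C\Lambda r^5}{\chi^4}=\frac{C\psi^2}{\Lambda r}.
\end{equation}
Suppose that $\Xi$ is positive somewhere in $\{\chi>0\}$. Then it has a positive interior maximum, at a point $z^*$. Since $Dv$ is bounded, $w\le C/h$. Hence $\psi(z^*)\le C/h$, and so $\chi(z^*)\ge r^{3/2}h^{1/2}/C$. A displacement of length at most $h|\zeta^\ga|$ changes $\chi$ by at most $Crh$. As $h/r$ is small, $\chi\ge\chi(z^*)/2$ along all the jumps from $z^*$.

It follows that $\cD\Xi\le0$ and $\cD\psi\le C\psi^2/(\Lambda r)$ at $z^*$. By \eqref{three}, at this point
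\[
0\ge-C(1+\sqrt q)+\frac{q-C}r-\frac{C\psi^2}{\Lambda r},
\qquad\text{so that}\qquad \sqrt q\le C+\frac{C\psi}{\sqrt\Lambda}.
\]
Using $\Xi(z^*)>0$, \eqref{three} and \eqref{psi}, we get
\[
\psi<w+\frac Cr\le\frac Cr+\frac{C\psi}{\sqrt\Lambda}\le\Big(\frac C\Lambda+\frac C{\sqrt\Lambda}\Big)\psi .
\]
This is impossible if $\Lambda=\Lambda(d,K)$ is large. Thus $w\le\psi$, and in particular $w\le C/r$ in $Q_{r/2}(z_0)$. The same argument for $-v$, with the players exchanged, gives $w'\ge-C/r$.

\medskip
{\it Step 3.} By \eqref{softmax} and \eqref{approx}, in $Q_{r/2}(z_0)$ we have, as $n\to\infty$,
\[
y^{\al_0}\le C/r+o(1),\qquad
\pa_tv+h\Delta v+y^{\al_0}\le-w'+o(1)\le C/r+o(1).
\]
The left sides are affine in $v$, so we may pass to the limit in distributions. This gives the first line of \eqref{one} for $\al_0$. The second line follows in the same way for $\be_0$, and $\al_0,\be_0$ were arbitrary. \qed

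\section{Sobolev Estimates}
\label{sect-sob}

We write $H_u:=|\pa_tu|+|D^2u|$, and $\|\varphi\|_{p,E}:=(|E|^{-1}\int_E|\varphi|^p)^{1/p}$ for the averaged $L^p$ norm. A bound on $H_u$ includes the assertion that these distributional derivatives are functions.

\subsection{State independent volatilities}

Let $\cA$ and $\cB$ be the closed convex hulls of $\{a^\al\}$ and $\{a^\be\}$.

\begin{defn}\label{defn-bal}
Let $\delta>0$. Two compact convex sets $\cA,\cB$ of nonnegative matrices are $\delta$-balanced if there are $\bar a\in\cA$, $\bar b\in\cB$ and $\theta\in[\delta,1-\delta]$ such that
\begin{equation}\label{interior}
\bar a+\delta(\cA-\cA)\subset\cA,\qquad \bar b+\delta(\cB-\cB)\subset\cB,
\end{equation}
and, with $\bar c:=\bar a+\bar b$,
\begin{equation}\label{balance}
a+\bar b\ge(1-\theta)\bar c,\qquad \bar a+b\ge\theta\bar c,\qquad\text{for all }a\in\cA,\ b\in\cB.
\end{equation}
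\end{defn}

Condition \eqref{interior} says that the reference actions $\bar a,\bar b$ are relative interior points. Condition \eqref{balance} says that, by deviating alone, the players can remove at most the fractions $\theta$ and $1-\theta$ of the reference variance. Increases of the variance are not restricted. See Example \ref{eg-bal}.

\begin{thm}\label{thm-const}
In the setting of Theorem \ref{thm-one}, assume also that $|f^\ga|\le K$.

(i) If each of $\cA,\cB$ contains a matrix $\ge\lambda I$, where $\lambda>0$, then
\[
\|H_u\|_{2,Q_{r/4}(z_0)}\le C(d,K,\lambda)/r .
\]

(ii) If $\cA,\cB$ are $\delta$-balanced, then for all $a\in\cA$ and $b\in\cB$,
\[
|\pa_tu|+|(a+b):D^2u|\le C(d,K,\delta)/r\quad\text{in }Q_{r/2}(z_0).
\]
If in addition $a+b\ge\lambda I$ for some such pair, then for every $q<\infty$,
\[
\|H_u\|_{q,Q_{r/4}(z_0)}\le C(d,K,\delta,\lambda,q)/r.
\]
\end{thm}

\begin{proof}
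The lower order terms in \eqref{one} are bounded. So, with $k=C/r$, we have for all $a\in\cA$ and $b\in\cB$,
\begin{equation}\label{ab}
\begin{aligned}
a:D^2u&\le k,&\qquad\pa_tu+\tfrac12a:D^2u&\le k,\\
b:D^2u&\ge-k,&\qquad\pa_tu+\tfrac12b:D^2u&\ge-k.
\end{aligned}
\end{equation}
These inequalities survive mollification. In deriving bounds from them we may thus assume that $u$ is smooth.

(i) Take $a,b\ge\lambda I$. From $(k-a:D^2u)(k+b:D^2u)\ge0$ we get
\[
(a:D^2u)(b:D^2u)\le k^2+Ck|D^2u|.
\]
We combine this with the identity behind the Ladyzhenskaya--Sobolevskii inequality, which Brezis and Evans \cite{BE} used for Bellman equations with two operators:
\[
(a:D^2u)(b:D^2u)-\tr(a\,D^2u\,b\,D^2u)
=\operatorname{div}\big((b:D^2u)\,aDu-b\,D^2u\,aDu\big).
\]
The trace equals $|a^{1/2}D^2u\,b^{1/2}|^2\ge\lambda^2|D^2u|^2$. Let $\eta$ be a cutoff function in $B_{r/2}(x_0)$, equal to $1$ on $B_{r/4}(x_0)$, with $|D\eta|\le C/r$. For each $t$,
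\[
\lambda^2\int\eta^2|D^2u|^2dx\le\int\eta^2\big(k^2+Ck|D^2u|\big)dx+C\int\eta|D\eta||D^2u|\,dx .
\]
Young's inequality gives $\|D^2u(t,\cdot)\|_{2,B_{r/4}(x_0)}\le C/r$. The second column of \eqref{ab} then bounds $\pa_tu$.

(ii) Equation \eqref{Isaacs} does not change if we replace $a^\al$ by $a^\al-\bar a+\theta\bar c$ and $a^\be$ by $a^\be-\bar b+(1-\theta)\bar c$. The new matrices are nonnegative by \eqref{balance}. Hence \eqref{ab} holds for them as well. In particular,
\[
(a-\bar a+\theta\bar c):D^2u\le k,\qquad (b-\bar b+(1-\theta)\bar c):D^2u\ge-k .
\]
Taking $a=\bar a$ and $b=\bar b$, we find $|\bar c:D^2u|\le k/\delta$. Therefore $(a-\bar a):D^2u\le Ck$ for all $a\in\cA$. By \eqref{interior} we may apply this to $\bar a+\delta(\bar a-a)$, so that $|(a-\bar a):D^2u|\le Ck$. Similarly $|(b-\bar b):D^2u|\le Ck$. This bounds $(a+b):D^2u$. The second column of \eqref{ab}, for the new matrices, bounds $\pa_tu$. The last assertion is the interior Calder\'on--Zygmund estimate for the operator $(a+b):D^2$, applied to $u(t,\cdot)-u(t,x_0)$.
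\end{proof}

\begin{cor}\label{cor-W22}
Let $F_1,F_2:\dbS^d\to\dbR$ be Lipschitz and nondecreasing. Assume that $F_1$ is convex, $F_2$ is concave, and at least one of them is uniformly elliptic. Then $H_u\in L^2_{loc}$ for every viscosity solution of
\[
\pa_tu+F_1(D^2u)+F_2(D^2u)=0 .
\]
In particular, every viscosity solution of $F_1(D^2u)+F_2(D^2u)=0$ is in $W^{2,2}_{loc}$.
\end{cor}

\begin{proof}
After moving a small multiple of the trace from one operator to the other, both are uniformly elliptic. The solution is locally Lipschitz in $x$ by \cite{Wang}. Write $F_1$ as the supremum of its supporting affine functions, whose values at $0$ are at most $F_1(0)$. Treat $F_2$ similarly. Then Assumption \ref{assum-sep} holds. For one fixed pair $(\al,\be)$, Theorem \ref{thm-one} gives \eqref{ab} locally, and the proof of Theorem \ref{thm-const} (i) used only one pair.
\end{proof}

\subsection{State dependent volatilities}

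Let $\cA(z),\cB(z)$ be compact convex subsets of $\{a:\lambda I\le a\le KI\}$ that are $K$-Lipschitz in $z=(t,x)$ for the Hausdorff distance. Put
\begin{equation}\label{F}
F(z,\Gamma):=\tfrac12\max_{a\in\cA(z)}a:\Gamma+\tfrac12\min_{b\in\cB(z)}b:\Gamma .
\end{equation}

\begin{thm}\label{thm-var}
Let $0<r\le1$. Assume that, in $Q_{2r}(z_0)$,
\[
|u(t,x)-u(s,y)|\le K\big(|x-y|+|t-s|^{1/2}\big),\qquad -K\le\pa_tu+F(z,D^2u)\le K,
\]
the latter in the viscosity sense. Then, for $1<p<2$,
\[
\|H_u\|_{p,Q_r(z_0)}\le C(d,K,\lambda,p)/r .
\]
If $\cA(z),\cB(z)$ are $\delta$-balanced for every $z$, this holds for all $p<\infty$, with $C$ depending also on $\delta$.
\end{thm}

We use the perturbation method of Caffarelli \cite{Caffarelli}; see \cite{LZ} for a version in which the frozen equation has only a Sobolev estimate. Write $v\in\cS(\eta)$ if, in the viscosity sense,
\[
\pa_tv+\max_{\lambda I\le c\le KI}c:D^2v\ge-\eta,\qquad
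\pa_tv+\min_{\lambda I\le c\le KI}c:D^2v\le\eta .
\]
We need the following two results from Wang \cite{Wang}. Here $Q'\Subset Q$ are fixed cylinders, on which the constants depend.

\medskip
\noindent(P1) If $v\in\cS(\eta)$ in $Q$, then the supremum norm and a H\"older norm of $v$ in $Q'$ are at most $C(\|v\|_{1,Q}+\eta)$. If $\pa_tv+F(D^2v)=0$ with $F$ independent of $z$, then also $|Dv|\le C\|v\|_{1,Q}$ in $Q'$.

\medskip
\noindent(P2) There is $\e_0>0$ with the following property. Let $v\in\cS(1)$ and $|v|\le1$ in $Q$, and let $s\ge1$. For all $(t,x)\in Q'$ outside a set of measure $Cs^{-\e_0}$, there is an affine function $\ell$ on $\dbR^d$ such that
\[
|v(t',x')-\ell(x')|\le s\big(|x'-x|^2+|t'-t|\big),\qquad(t',x')\in Q'.
\]

\medskip
\noindent The estimate (P2) is usually stated for $t'\ge t$. It extends to $t'<t$, with a larger constant, by comparison with $\ell\pm Cs(|x'-x|^2+C(t-t'))$. We also use the Poincar\'e inequality
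\begin{equation}\label{Poincare}
\inf_\ell\|v-\ell\|_{1,Q_\rho(z)}\le C\rho^2\|H_v\|_{1,Q_\rho(z)} .
\end{equation}
In this subsection $\ell$ always denotes an affine function of $x$.

\begin{proof}[Proof of Theorem \ref{thm-var}]
Let $q:=2$, or $q:=p+1$ in the balanced case. A cube $E$ of side $\rho$ is the product of an interval of length $\rho^2$ and a spatial cube of side $\rho$. It has center $z_E$ and $2^{d+2}$ dyadic children. With $\kappa:=10\sqrt d$, define
\[
e_u(E):=\rho^{-2}\inf_\ell\sup_{Q_{\kappa\rho}(z_E)}|u-\ell|,\qquad
\Theta^E_u(z):=\sup_{z\in E'\subsetneq E}e_u(E'),
\]
where $E'$ runs over the dyadic subcubes of $E$. Note that $e_u(E')\le4e_u(E)$ if $E'$ is a child of $E$. A {\it polynomial} will mean a constant multiple of $t$ plus a polynomial of degree at most two in $x$. For a polynomial $P$, the number $e_P(E)$ does not depend on $E$.

\medskip
{\it Step 1.} Let $E$ be the unit cube centered at $0$, let $F$ be independent of $z$, and let $v$ solve $\pa_tv+F(D^2v)=0$ in $Q_\kappa(0)$ with $|v|\le1$. By (P1), Theorem \ref{thm-const} and a covering, $\|H_v\|_{q,Q_{3\kappa/4}(0)}\le C$.

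If $E'\subsetneq E$ has side $\rho$, then $Q_{5\kappa\rho/4}(z_{E'})\subset Q_{3\kappa/4}(0)$. Apply (P1) to $v-\ell$ and use \eqref{Poincare}. This gives $e_v(E')\le C\|H_v\|_{1,Q_{5\kappa\rho/4}(z_{E'})}$. By the maximal inequality,
\begin{equation}\label{tail0}
|\{\Theta_v^E>R/2\}|\le C_0R^{-q}\qquad\text{for all }R>0 .
\end{equation}

Next let $z\in E$ be a Lebesgue point of $(\pa_tv,D^2v)$, and consider the rescalings $\rho^{-2}v(z+(\rho^2s,\rho y))$. By \eqref{Poincare}, after subtraction of affine functions they converge in $L^1(Q_{4\kappa}(0))$ to a polynomial as $\rho\to0$. By (P1) the convergence is locally uniform, so the limit solves the equation. Consequently, given $\eta>0$, for almost every $z\in E$ and every sufficiently small cube $E'\ni z$, of side $\rho$, there is a polynomial solution $P$ with
\begin{equation}\label{flat}
|v-P|\le\eta\rho^2\quad\text{in }Q_{2\kappa\rho}(z_{E'}).
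\end{equation}

{\it Step 2.} We claim that for each $R\ge4$ there is $\eta_0>0$ with the following property. Let $E$ have side $\rho$ and $e_u(E)\le1$. Suppose that, in $Q_{\kappa\rho}(z_E)$, we have $|\pa_tu+F(z,D^2u)|\le\eta_0$ and the sets $\cA(z),\cB(z)$ oscillate by at most $\eta_0$. Then
\begin{equation}\label{tail}
|\{\Theta^E_u>R\}|\le2C_0R^{-q}|E| .
\end{equation}

Suppose not. After scaling and subtracting affine functions, we obtain counterexamples $u_j$, with $\eta_0=1/j$, $E$ the unit cube, and $|u_j|\le1$ in $Q_\kappa(0)$. Along a subsequence the sets $\cA_j(0),\cB_j(0)$ converge, and being $\delta$-balanced is preserved in the limit. By (P1) we may also assume that $u_j$ converges locally uniformly to a function $v$ as in Step 1.

Fix a small $\eta>0$. Call a dyadic cube $E'$ good if it meets $\{\Theta_v^E\le R/2\}$ and \eqref{flat} holds for some polynomial solution $P$. By Step 1 there is a generation, of side $\rho$, whose good cubes cover $E$ up to measure $C_0R^{-q}+\eta$. Let $E'$ be one of these finitely many cubes, and let $j$ be large. Uniform convergence gives $e_{u_j}(E'')\le R$ whenever $E'\subset E''\subsetneq E$. Moreover,
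\[
|u_j-P|\le2\eta\rho^2\quad\text{and}\quad u_j-P\in\cS(2\eta)\qquad\text{in }Q_{2\kappa\rho}(z_{E'}).
\]
By (P2), $\Theta^{E'}_{u_j-P}\le1$ outside a subset of $E'$ of measure $C\eta^{\e_0}|E'|$. Since $e_P\le R/2+\eta$, we have $\Theta^E_{u_j}\le R$ on the rest of $E'$. Therefore
\[
\limsup_j|\{\Theta^E_{u_j}>R\}|\le C_0R^{-q}+\eta+C\eta^{\e_0}.
\]
For small $\eta$ this is a contradiction, and the claim follows.

\medskip
{\it Step 3.} Choose $R$ with $2C_0R^{-q}(4R)^p\le\frac12$, and let $\eta_0$ be as in Step 2. Cover $Q_r(z_0)$ by the interiors of a bounded number of cubes $E_0$ of side $r/C$, small enough that their enlargements lie in $Q_{2r}(z_0)$ and the oscillation condition of Step 2 holds. The modulus of continuity of $u$ gives a number $s_0=C/r$ with $e_u(E_0)\le s_0$ and $K\le\eta_0s_0$.

Put $\Theta:=\Theta_u^{E_0}$. For $s\ge s_0$, the set $\{\Theta>s\}$ is the disjoint union of the maximal dyadic cubes $E$ with $e_u(E)>s$, and these satisfy $e_u(E)\le4s$. As $F$ is positively homogeneous, \eqref{tail} applies to $u/(4s)$ on each of them. Hence
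\[
|\{\Theta>4Rs\}|\le2C_0R^{-q}\,|\{\Theta>s\}|.
\]
Iteration gives $\|\Theta\|_{p,E_0}\le Cs_0$. Finally, let $u_\rho$ be the parabolic mollification of $u$ at a dyadic scale $\rho$. Then $H_{u_\rho}\le C\Theta$ in $E_0$. Since $p>1$, we conclude by weak compactness.
\end{proof}

\section{Semimartingale Property of the Value Process}
\label{sect-game}

\subsection{Definitions}

Fix $T>0$ and $x_0\in\dbR^d$, and let $\dbU,\dbV$ be compact metric spaces. The state and the payoff of the game are
\begin{gather}
X_t=x_0+\int_0^t\mu(s,X_s,\al_s,\be_s)\,ds+\int_0^t\sigma(s,X_s,\al_s,\be_s)\,dW_s,\label{SDE}\\
\mathcal J:=\dbE\Big[g(X_T)+\int_0^Tf(s,X_s,\al_s,\be_s)\,ds\Big],\notag
\end{gather}
where $\sigma:=c^{1/2}$ and
\[
c(t,x,\al,\be)=a^\al(t,x)+a^\be(t,x).
\]
The first player maximizes. Define $\mathcal G(t,x,p,\Gamma;\al,\be):=\frac12c:\Gamma+\mu\cdot p+f$.

\begin{assum}\label{assum-game}
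The function $g$ is bounded and Lipschitz. The coefficients $a^\al,a^\be,\mu,f$ are bounded, continuous, and uniformly Lipschitz in $(t,x)\in\dbR^{1+d}$. The Isaacs condition holds:
\[
G:=\max_\al\min_\be\mathcal G=\min_\be\max_\al\mathcal G .
\]
Moreover, one of the following two conditions holds.

{\rm(N)} $a^\al,a^\be\ge\lambda I$ for some $\lambda>0$.

{\rm(D)} $a^\al,a^\be$ do not depend on $(t,x)$, $\mu=\mu^\al+\mu^\be$, $f=f^\al+f^\be$ with uniformly bounded summands, and Assumption \ref{assum-sep} holds.
\end{assum}

In (N) it suffices that one of the two families be uniformly positive, since a multiple of $I$ can be moved to the other. We call the game {\it balanced} if, for some $\delta>0$, the convex hulls of $\{a^\al(z)\}$ and $\{a^\be(z)\}$ are $\delta$-balanced for all $z$. From now on $C$ depends only on the data of the game.

Let $u$ be the unique bounded viscosity solution of
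\begin{equation}\label{HJBI}
\pa_tu+G(t,x,Du,D^2u)=0\quad\text{in }(-2,T)\times\dbR^d,\qquad u(T,\cdot)=g.
\end{equation}
By Fleming and Souganidis \cite{FS}, $u$ is Lipschitz in $x$, is $\frac12$-H\"older in $t$, and is the value function of the game. For the formulation with feedback controls see \cite{PZ2,Sirbu,PTZ}. The {\it value process} is $Y_t:=u(t,X_t)$.

\begin{defn}
A control system consists of a filtered probability space with a Brownian motion $W$, progressively measurable controls $\al,\be$, and an adapted solution $X$ of \eqref{SDE}. It has $N$ steps if $\al,\be$ are constant in time on each interval $[t_i,t_{i+1})$ of a deterministic partition $0=t_0<\dots<t_N=T$.
\end{defn}

\subsection{Norm estimates}

The following is the main result of the paper. As in \cite{PZ1}, $\bigvee_0^TA$ denotes the total variation of $A$.

\begin{thm}\label{thm-main}
Let Assumption \ref{assum-game} hold.

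(i) In case {\rm(D)}, assume that $\mu=\sigma\vartheta$ for a bounded measurable $\vartheta$. For every control system with $N$ steps, $Y=Y_0+M+A$ is a square integrable semimartingale, and
\[
\langle M\rangle_T\le C,\qquad \dbE\Big[\Big(\bigvee_0^TA\Big)^2\Big]\le CN .
\]

(ii) Assume that the game is balanced. For every control system, $Y=Y_0+M+A$ is a square integrable semimartingale, $A$ is absolutely continuous, and
\[
\langle M\rangle_T\le C,\qquad \dbE\Big[\Big(\bigvee_0^TA\Big)^2\Big]\le C .
\]
\end{thm}

\begin{proof}
We write $\dbE_s$ for conditional expectation given $\cF_s$. We shall use Khasminskii's inequality: if $\xi\ge0$ is progressively measurable and $\dbE_s\int_s^{t'}\xi_\tau\,d\tau\le R$ for all $s\in[t,t']$, then
\begin{equation}\label{Khas}
\dbE\Big[\Big(\int_t^{t'}\xi_\tau\,d\tau\Big)^m\Big]\le m!\,R^m,\qquad m=1,2,\dots
\end{equation}

{\it Step 1.} Let $u_\e$ be a mollification of $u$ in $(t,x)$ that uses only earlier times. Then $u_\e\to u$ uniformly, $|Du_\e|\le C$, and
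\begin{equation}\label{Ito}
du_\e(t,X_t)=\sigma Du_\e\cdot dW_t+\nu^\e_t\,dt,\qquad
\nu^\e:=\pa_tu_\e+\tfrac12c:D^2u_\e+\mu\cdot Du_\e .
\end{equation}
It suffices to prove the stated bounds for $\int_0^T|\nu^\e_t|dt$ in place of $\bigvee_0^TA$, uniformly in $\e$. Indeed, by Mazur's lemma, suitable convex combinations of the bounded integrands $\sigma Du_\e$ converge in $L^2(dt\times d\dbP)$ as $\e\to0$. Their limit defines $M$. Along a subsequence, the corresponding combinations of $\int_0^\cdot\nu^\e_tdt$ converge uniformly to $A:=Y-Y_0-M$, almost surely. We conclude by the lower semicontinuity of total variation and Fatou's lemma.

\medskip
{\it Step 2.} Assume (D). Apply Theorem \ref{thm-one} with $r$ a small multiple of $\sqrt{T-t}$. We find that $u$ satisfies \eqref{ab} in $(-1,T)\times\dbR^d$ with $k=k(t):=C(T-t)^{-1/2}$. Since $k$ is increasing, so does $u_\e$ for $t\ge0$. If the game is balanced, Theorem \ref{thm-const} (ii) gives in the same way $|\nu^\e_t|\le Ck(t)$. Hence $|dA_t|\le Ck(t)dt$, which proves (ii).

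To prove (i), put $\xi_t:=a^{\be_t}:D^2u_\e(t,X_t)+k(t)$. By \eqref{ab},
\[
\xi_t\ge0,\qquad \nu^\e_t\le\xi_t+Ck(t).
\]
We have $|\nu^\e|=2(\nu^\e)^+-\nu^\e$, and $\int_0^T\nu^\e_tdt$ is bounded in $L^2$ by \eqref{Ito}. So it is enough to show that
\begin{equation}\label{xi}
\Big\|\int_0^T\xi_t\,dt\Big\|_{L^2(\dbP)}\le C\sqrt N .
\end{equation}
Let $\dbQ$ be the measure under which $W+\int\vartheta\,dt$ is a Brownian motion. Fix $t_i\le s<t<t_{i+1}$, and let $a,b$ be the two covariances chosen at time $t_i$. Under $\dbQ$ and given $\cF_s$, the increment $X_t-X_s$ has the law of $\sqrt{t-s}\,(a^{1/2}\zeta'+b^{1/2}\zeta)$, where $\zeta,\zeta'$ are independent standard Gaussian vectors. For any $y$, Gaussian integration by parts gives
\begin{multline*}
\dbE\big[b:D^2u_\e(t,y+\sqrt{t-s}\,b^{1/2}\zeta)\big]\\
=\frac1{\sqrt{t-s}}\,\dbE\big[b^{1/2}\zeta\cdot Du_\e(t,y+\sqrt{t-s}\,b^{1/2}\zeta)\big]\le\frac C{\sqrt{t-s}} .
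\end{multline*}
Thus $\dbE^\dbQ_s\int_s^{t_{i+1}}\xi_t\,dt\le C\sqrt{t_{i+1}-t_i}$. By \eqref{Khas},
\[
\Big\|\int_0^T\xi_t\,dt\Big\|_{L^4(\dbQ)}\le C\sum_i\sqrt{t_{i+1}-t_i}\le C\sqrt N .
\]
Since $d\dbP/d\dbQ$ is bounded in $L^2(\dbQ)$, this implies \eqref{xi}.

\medskip
{\it Step 3.} Assume (N). Let $F$ be given by \eqref{F}, with the convex hulls of $\{a^\al(z)\}$ and $\{a^\be(z)\}$. Then $|G(z,p,\Gamma)-F(z,\Gamma)|\le C(1+|p|)$. Since $u$ is Lipschitz in $x$, Theorem \ref{thm-var} applies to $u$. For a time interval $S$ of length $r^2$, put
\[
[\varphi]_{S,p}:=\sup_x\|\varphi\|_{p,S\times B_r(x)} .
\]
If $S\subset[-1,T]$ and $\operatorname{dist}(S,T)\ge|S|$, a covering gives
\begin{equation}\label{Morrey}
[H_u]_{S,p}\le C_p|S|^{-1/2}.
\end{equation}
This holds for $p<2$, and for every $p$ if the game is balanced. By Minkowski's inequality it also holds for $u_\e$ when $S\subset[0,T]$.

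Given $0\le s<t'\le T$, divide $(s,t')$ dyadically towards both endpoints. The resulting intervals $S$ satisfy $\operatorname{dist}(S,\{s,t'\})=|S|$ and $\sum|S|^{1/2}\le C\sqrt{t'-s}$.

In case (i), take $t_i\le s<t'=t_{i+1}$. Given $\cF_s$, the process $X$ is on $[s,t']$ a uniformly elliptic diffusion with bounded Lipschitz coefficients. Its density at time $t$ is therefore at most $C(t-s)^{-d/2}\exp(-|y-X_s|^2/(C(t-s)))$; see \cite{Friedman}. Summing over a lattice of balls of radius $|S|^{1/2}$, we get for $\varphi\ge0$,
\[
\dbE_s\int_S\varphi(t,X_t)\,dt\le C|S|\,[\varphi]_{S,1}.
\]
In case (ii) we use instead the following bound, valid for all control systems and all intervals $S\subset[s,T]$:
\begin{equation}\label{Krylov}
\dbE_s\int_S\varphi(t,X_t)\,dt\le C|S|\,[\varphi]_{S,d+1}.
\end{equation}
Up to the exit time of a ball of radius $|S|^{1/2}$, this is Krylov's estimate \cite[Section 2.2]{Krylov}. We obtain \eqref{Krylov} by restarting it after each displacement of size $|S|^{1/2}$, as the expected number of such displacements during $S$ is bounded.

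In both cases \eqref{Morrey} yields
\[
\dbE_s\int_s^{t'}|\nu^\e_t|\,dt\le C\sum_S|S|^{1/2}\le C\sqrt{t'-s}.
\]
Now apply \eqref{Khas}, on each $[t_i,t_{i+1}]$ in case (i), and on $[0,T]$ in case (ii). Finally, in case (ii) we have $H_u\in L^{d+1}_{loc}$. The It\^o--Krylov formula \cite[Section 2.10]{Krylov} therefore applies to $u$ before time $T$. Since $A$ is continuous and has finite variation on $[0,T]$, it is absolutely continuous.
\end{proof}

\begin{rem}
(i) The norm of Pham and Zhang \cite{PZ1} is
\[
\|Y\|_\dbP^2:=\dbE\Big[\sup_t|Y_t|^2\Big]+\sup\dbE\Big[\Big(\sum_i\big|\dbE_{\tau_i}[Y_{\tau_{i+1}}]-Y_{\tau_i}\big|\Big)^2\Big],
\]
where the second supremum is over finite partitions by stopping times. The $i$-th summand is at most $\dbE_{\tau_i}|A_{\tau_{i+1}}-A_{\tau_i}|$, also if one conditions on the filtration of $X$. The dual form of Doob's inequality thus gives $\|Y\|_\dbP\le C\sqrt N$ in part (i). In part (ii) it gives $\sup_\dbP\|Y\|_\dbP<\infty$, with $\dbP$ ranging over the laws of all controlled processes.

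(ii) Theorem \ref{thm-main} extends to terminal payoffs $g(X_{s_1},\dots,X_{s_m})$ with $g$ bounded and Lipschitz, the constants then depending on $m$. Indeed, between two observation dates the value solves \eqref{HJBI}, with the past observations as parameters. By comparison and backward induction, its terminal function is bounded and Lipschitz in all variables. The proof above uses the terminal function only through these two bounds.
\end{rem}

\subsection{Second order BSDEs with non-convex generators}

In this subsection we assume that (N) holds and that the game is balanced. Let $X$ be the canonical process on $C([0,T];\dbR^d)$, with its natural filtration. A {\it step process} has the form $\sum_i\eta_i\mathbf 1_{[t_i,t_{i+1})}$, where $\eta_i$ is $\cF_{t_i}$-measurable and takes finitely many values. For step controls $\al,\be$, equation \eqref{SDE} has a unique law $\dbP^{\al,\be}$. Let $\cP$ be the set of these laws. Let $\dbH$ be the set of progressively measurable processes that can be approximated by step processes in the seminorm
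\[
\|\eta\|_\dbH:=\sup_{\dbP\in\cP}\dbE^\dbP\int_0^T|\eta_t|\,dt .
\]
The following definition is modeled on that of Peng and Song \cite{PS} for convex generators.

\begin{defn}
A solution of the 2BSDE is a progressively measurable triple $(Y,Z,\Gamma)$ such that $Y$ and $Z$ are bounded, $Z,\Gamma\in\dbH$, and, $\dbP$-a.s. for every $\dbP\in\cP$,
\begin{equation}\label{2BSDE}
\begin{aligned}
Y_t={}&g(X_T)+\int_t^TG(s,X_s,Z_s,\Gamma_s)\,ds\\
&-\int_t^TZ_s\cdot dX_s-\frac12\int_t^T\Gamma_s:d\langle X\rangle_s,\qquad0\le t\le T.
\end{aligned}
\end{equation}
\end{defn}

Under $\dbP^{\al,\be}$, this equation reads
\begin{equation}\label{KK}
Y_t=g(X_T)+\int_t^Tf\,ds-\int_t^T\sigma Z_s\cdot dW_s+(K^+_T-K^+_t)-(K^-_T-K^-_t),
\end{equation}
where
\[
K^\pm_t:=\int_0^t\big(G-\mathcal G(\cdot\,;\al_s,\be_s)\big)^\pm(s,X_s,Z_s,\Gamma_s)\,ds .
\]
There is thus one increasing process for each player.

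\begin{thm}\label{thm-2BSDE}
Let Assumption \ref{assum-game} hold with {\rm(N)}, and let the game be balanced.

(i) The triple $(u,Du,D^2u)(t,X_t)$ solves \eqref{2BSDE}.

(ii) Every solution satisfies the minimality conditions
\[
\inf_\al\sup_\be\dbE^{\dbP^{\al,\be}}[K^+_T]=0=\inf_\be\sup_\al\dbE^{\dbP^{\al,\be}}[K^-_T],
\]
and $Y_0=\sup_\al\inf_\be\mathcal J=\inf_\be\sup_\al\mathcal J$, where $\al,\be$ range over step controls.

(iii) Under each $\dbP^{\al,\be}$, the processes $Y$, $Z$, $K^+$ and $K^-$ are the same for all solutions.
\end{thm}

\begin{proof}
(i) Since $H_u\in L^p_{loc}$ for all $p$, the function $u$ satisfies \eqref{HJBI} almost everywhere. By \eqref{Morrey} and \eqref{Krylov}, the process $\Gamma_t:=D^2u(t,X_t)$ satisfies, for $T'<T$,
\[
\|\Gamma\mathbf 1_{[T',T]}\|_\dbH\le C\sqrt{T-T'},\qquad
\sup_{\dbP\in\cP}\dbE^\dbP\int_0^{T'}|\Gamma_t|^2dt<\infty .
\]
So \eqref{2BSDE} follows from the It\^o--Krylov formula on $[0,T']$ by letting $T'\uparrow T$. As $\sup_\dbP\dbE^\dbP\sup_t|X_t|^2<\infty$, the same bounds show that restricting $D^2u$ to $[0,T']\times B_R(0)$ causes an arbitrarily small error in $\|\cdot\|_\dbH$. Approximate the restriction in $L^{d+1}$ by a continuous function $\varphi$ with compact support, and use \eqref{Krylov}. Since $\varphi(t,X_t)\in\dbH$, we get $\Gamma\in\dbH$. The same argument applies to $Z$.

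(ii) Let $(Y,Z,\Gamma)$ be a solution and $\e>0$. Approximate $(Z,\Gamma)$ by a step process, which is bounded. Then approximate $(s,X_s)$ by a step process. At each value of this approximation choose an action maximizing $\min_\be\mathcal G$. The function $\mathcal G$ is uniformly Lipschitz in $(p,\Gamma)$, and is Lipschitz in $(t,x)$ for bounded $(p,\Gamma)$. We thus obtain a step control $\al^\e$ with
\begin{equation}\label{aeps}
\Big\|\big(G-\min_{\be\in\dbV}\mathcal G(\cdot\,;\al^\e_s,\be)\big)(s,X_s,Z_s,\Gamma_s)\Big\|_\dbH\le\e .
\end{equation}
Hence $\dbE[K^+_T]\le\e$ under $\dbP^{\al^\e,\be}$ for every $\be$, and \eqref{KK} gives $\mathcal J\ge Y_0-\e$ under these measures. By the Isaacs condition, a control $\be^\e$ with the symmetric properties exists as well. This proves (ii).

(iii) Let $(Y,Z,\Gamma)$ and $(\tilde Y,\tilde Z,\tilde\Gamma)$ be solutions. Construct $\al^\e$ from the first and $\be^\e$ from the second. Fix $\dbP=\dbP^{\al,\be}$ and $t$. Let $\dbP'\in\cP$ correspond to the controls $(\al,\be)$ before $t$ and $(\al^\e,\be^\e)$ from $t$ on. Subtracting the two equations \eqref{KK} under $\dbP'$, we get
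\[
Y_t-\tilde Y_t\le\dbE^{\dbP'}_t\big[(K^+_T-K^+_t)+(\tilde K^-_T-\tilde K^-_t)\big].
\]
Since $\dbP'=\dbP$ on $\cF_t$, \eqref{aeps} and its counterpart give $\dbE^\dbP(Y_t-\tilde Y_t)^+\le2\e$. By symmetry and path continuity, $Y=\tilde Y$, $\dbP$-a.s. The remaining assertions follow from the uniqueness of the semimartingale and Jordan decompositions, and from $c\ge\lambda I$.
\end{proof}

\begin{cor}
Under the assumptions of Theorem \ref{thm-2BSDE}, there are Borel maps $\al^*(t,x)$ and $\be^*(t,x)$ that form a saddle point, in the following sense. Every control system with $\al_t=\al^*(t,X_t)$ has $\mathcal J\ge u(0,x_0)$. Every control system with $\be_t=\be^*(t,X_t)$ has $\mathcal J\le u(0,x_0)$. Some control system satisfies both identities.
\end{cor}

\begin{proof}
Choose Borel selectors attaining $\max_\al\min_\be\mathcal G$ and $\min_\be\max_\al\mathcal G$ at $(t,x,Du,D^2u)$. By \eqref{Morrey}, \eqref{Krylov} and the It\^o--Krylov formula, \eqref{KK} holds for $Y=u(\cdot,X)$ in every control system. We have $K^+=0$ if $\al^*$ is used, and $K^-=0$ if $\be^*$ is used. The last assertion is the weak existence theorem for uniformly elliptic SDEs with bounded Borel coefficients \cite[Section 2.6]{Krylov}.
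\end{proof}

\section{Appendix}

We begin with three sufficient conditions for balance.

\begin{eg}\label{eg-bal}
Let $\hat a,\hat b$ be the centroids of $\cA,\cB$ in their affine hulls. By Minkowski's inequality for centroids, they satisfy \eqref{interior} with $\delta_0:=1/(1+\dim\dbS^d)$.

(i) Suppose that $\lambda I\le a+b\le\Lambda I$ for all $a,b$, and that $\cA$ has a least element $a_0$. This is the case if $\cA$ is an interval $\{\underline a\le a\le\overline a\}$, as in the $G$-framework. Take
\[
\theta:=\frac\lambda{2\Lambda},\qquad s:=\frac{\theta\lambda}\Lambda,\qquad
\bar a:=(1-s)a_0+s\hat a,\qquad\bar b:=\hat b .
\]
Then $a+\bar b\ge\bar c-s\Lambda I\ge(1-\theta)\bar c$ and $\bar a+b\ge\lambda I\ge\theta\bar c$. So the pair is $s\delta_0$-balanced, whatever the shape of $\cB$. The same holds with the players exchanged.

(ii) Suppose that $\hat a=\kappa\hat b$ for some $\kappa>0$. Then the centroids satisfy \eqref{balance} with $\theta=\kappa/(1+\kappa)$, and no ellipticity is needed. This covers the case $\cA=\cB$, and the case where both sets are nonzero and invariant under orthogonal conjugation.

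(iii) Suppose that $\lambda I\le a+b\le2\lambda I$ for all $a,b$. Then the centroids satisfy \eqref{balance} with $\theta=\frac12$. The admissible ratio $2$ does not depend on the dimension.
\end{eg}

The next example illustrates the degenerate case.

\begin{eg}
Let $d\ge2$ and $\cA:=\{a\ge0:\tr a=2\}$.

(i) For $\cB=\cA$, the stationary equation is $\lambda_{\max}(D^2u)+\lambda_{\min}(D^2u)=0$. Ferrari and Vitolo \cite{FV} proved H\"older estimates for it. Since $\cA+\cB$ spans $\dbS^d$, Theorem \ref{thm-const} (ii) shows that every locally Lipschitz viscosity solution is in $C^{1,1}_{loc}$.

(ii) For $\cB=\{0\}$, the equation is $\lambda_{\max}(D^2u)=0$. It has the solution $-|x_1|$, whose Hessian is a singular measure. Here \eqref{balance} holds with $\theta=1$. Thus Theorem \ref{thm-const} (i) needs a positive matrix in both sets, and Theorem \ref{thm-const} (ii) fails at the endpoints $\theta\in\{0,1\}$.
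\end{eg}

It remains to prove the approximation lemma. We localize by means of two obstacles, and pass to the limit by the method of Barles and Souganidis \cite{BS}.

\begin{proof}[Proof of Lemma \ref{lem-approx}]
{\it Step 1.} The functions $\frac12a^\ga:\Gamma+\mu^\ga(t,x)\cdot p+f^\ga(t,x)$ are equi-Lipschitz on bounded sets of $(t,x,p,\Gamma)$. So there are finite sets $\dbU'_n\ni\al_0$ and $\dbV'_n\ni\be_0$ for which the maximum and minimum converge locally uniformly to the supremum and infimum in \eqref{Isaacs}. Take $h_n:=1/n$, choose $\e_n$ as in the statement, and mollify the coefficients. Assumption \ref{assum-sep} is preserved. Write the $n$-th equation \eqref{approx} as $\pa_tv+G_n[v]=0$.

Let $Q:=Q_{3r/2}(z_0)$. Extend $u$ from $\overline Q$ to $\dbR^{1+d}$ by composing it with the projection onto $\overline Q$. Let $u_n$ be mollifications of this extension, so that $u_n\to u$ uniformly and $|Du_n|\le K$. Let $\omega\ge0$ be smooth, positive exactly on $Q$, with $|D\omega|\le1$. Let $\phi$ be smooth and nondecreasing with bounded derivatives, zero on $(-\infty,0]$ and positive on $(0,\infty)$.

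With $T_0:=t_0+4r^2$, consider in $[t_0-4r^2,T_0]\times\dbR^d$ the problem
\begin{equation}\label{penal}
\begin{gathered}
\pa_tv+G_n[v]+n\phi(u_n-\omega-v)-n\phi(v-u_n-\omega)=0,\\
v(T_0,\cdot)=u_n(T_0,\cdot).
\end{gathered}
\end{equation}
For fixed $n$ this is a semilinear heat equation. Its nonlinearity is smooth, and is globally Lipschitz in $v$, $Dv$ and finitely many averages of translates of $v$. The contraction principle and repeated differentiation give a smooth solution $v_n$ with bounded derivatives.

\medskip
{\it Step 2.} The functions $G_n[0]$ are bounded uniformly in $n$, since $\al_0\in\dbU'_n$ and $\be_0\in\dbV'_n$. Comparison with affine functions of $t$ shows that the $v_n$ are uniformly bounded.

Differentiate \eqref{penal} in a unit direction $e$, and let $\cD$ be the linearized operator of Section \ref{sect-one}. Both obstacles $u_n\pm\omega$ have gradients bounded by $K+1$, and $\phi'\ge0$. Hence
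\[
\cD(\pa_ev_n)\ge-C(1+|Dv_n|)\qquad\text{on }\{\pa_ev_n>K+1\}.
\]
The maximum principle and Gronwall's inequality give $|Dv_n|\le C(d,K)$.

\medskip
{\it Step 3.} Let $\bar v$ be the upper relaxed limit of $v_n$. Suppose that $\bar v-\varphi$ has a strict local maximum at an interior point $z$, where $\varphi$ is smooth and $\bar v(z)>u(z)$. Along a subsequence, $v_n-\varphi$ attains its maximum over a fixed neighborhood at points $z_n\to z$, with $v_n(z_n)\to\bar v(z)$. For large $n$ the jumps stay in this neighborhood, and the first penalty in \eqref{penal} vanishes at $z_n$. By monotonicity,
\begin{equation}\label{test}
\big(\pa_t\varphi+G_n[\varphi]\big)(z_n)\ge n\phi(v_n-u_n-\omega)(z_n)\ge0 .
\end{equation}
The left side converges to the left side of \eqref{Isaacs}, evaluated on $\varphi$ at $z$. So $\bar v$ is a subsolution at the points where $\bar v>u$. Since the left side of \eqref{test} stays bounded, we also have $\bar v(z)\le u(z)+\omega(z)$.

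If $\bar v>u+\omega$ at some $z'\in\overline Q$, then maximizing $\bar v-m|\cdot-z'|^2$ for large $m$ produces a nearby test point with the same inequality. We have just excluded this. Thus $\bar v\le u+\omega$ in $\overline Q$.

It follows that $\max(\bar v,u)$ is a subsolution of \eqref{Isaacs} in $Q$, equal to $u$ on $\pa Q$. The comparison principle \cite[Theorem 8.2]{CIL} gives $\bar v\le u$ in $Q$. Similarly, the lower relaxed limit is at least $u$. Hence $v_n\to u$ locally uniformly in $Q$. As $\omega$ has a positive minimum on $\overline{Q_{5r/4}(z_0)}$, both penalties vanish there for large $n$.
\end{proof}

\end{document}
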